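\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\HH{\mathbb{H}}
\def\sm{\smallsetminus}
\def\btwo{b_1^{(2)}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Nil}{Nil}

\begin{document}

\title{A converse to the infection construction of slice links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cochran, Friedl and Teichner proved that infecting a slice link along curves which are null-homotopic in a slice disk exterior produces slice links. We prove the converse for homotopy ribbon disks, and more generally for slice disks whose group has small first $L^2$--Betti number. In particular, one infection by a large torus knot decides whether all the infections in their theorem are homotopy ribbon. As an application we find nontrivial knots that bound exactly one homotopy ribbon disk.
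\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

An $m$--component link $L\subset S^3$ is \emph{slice} if it bounds a union $D$ of $m$ disjoint locally flat disks in $D^4$. We write $W_D=D^4\sm\nu D$ for the exterior and call $\pi_1(W_D)$ the \emph{group} of $D$. The boundary of $W_D$ is the zero surgery $M_L$. The disks, and the link, are \emph{homotopy ribbon} if $\pi_1(S^3\sm L)\to\pi_1(W_D)$ is onto. Ribbon disks have this property, and so do the topological disks of Freedman \cite{FQ90} and of Friedl and Teichner \cite{FlT05}. It is not known whether every slice link is homotopy ribbon.

Building on \cite{FnT95}, Cochran, Friedl and Teichner \cite{CFT09} showed that satellites of a slice link, and more generally its multi--infections by string links with vanishing Milnor invariants, are slice when the infection curves are null-homotopic in the exterior of some slice disks. They hoped that this theorem, together with the known obstructions, would lead to a complete description of when infection produces slice links.

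The known obstructions leave a gap. The von Neumann signatures of \cite{COT03,CT07,Ha08,CHL09,CO12} are computed over solvable, or suitable amenable, quotients of the disk group, because over those groups the $L^2$--homology of the exterior is under control. At best they show that the infection curves die in such quotients. They say nothing, for instance, about curves in the commutator subgroup of a knot with Alexander polynomial one. Indeed, infection along curves that lie in every term of the derived series, by knots of Arf invariant zero, gives knots that are $(n)$--solvable for all $n$ \cite{COT04}; see also \cite{Ma23}. One cannot expect to close the gap by killing perfect subgroups through surgery. That needs the disk embedding theorem, which according to the recent preprint \cite{Op26} fails for free groups. (We make no use of \cite{Op26}.)

In this paper we compute signatures over the \emph{whole} group of the disks, with no assumption on its structure, and conclude that the infection curves are actually null-homotopic.

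We first recall the construction. A \emph{multi--disk} for $L$ is an embedded disk $\E\subset S^3$ with disjoint subdisks $E_1,\dots,E_r$ in its interior, such that $L$ meets $\E$ transversely and only inside the $E_i$. Put $\eta_i=\partial E_i$. Thickening $\E\sm\bigcup_i \operatorname{int}E_i$ gives a handlebody $\HH\subset S^3\sm L$, which we regard as the exterior of the trivial $r$--component string link. If we replace $\HH$ by the exterior $X(J)$ of a string link $J$, matching meridians and longitudes, the ambient manifold is still $S^3$. The link $L$ becomes the \emph{multi--infection} $I(L,J,\E)$. The $\eta_i$ become the meridians of $J$, and we keep their names. For $r=1$ this is the satellite with pattern $L$ and axis $\eta_1$.

Let $T_N$ be the string link obtained by tying the right-handed torus knot $T(2,2N+1)$ into each strand of the trivial string link, and put
\[
I_N=I(L,T_N,\E).
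\]
All Milnor invariants of $T_N$ vanish. We write $\btwo(G)$ for the first $L^2$--Betti number of a group $G$. It is at most the number of generators of $G$.

\begin{theorem}\label{mainthm}
For every link $L$ and every multi--disk $\E$ there is a constant $C$ with the following property. Suppose that $I_N$ bounds slice disks $D$ whose group $G$ satisfies
\[
N>3\,\btwo(G)+C.
\]
Then the following hold.
\begin{enumerate}
\item The curves $\eta_1,\dots,\eta_r$ are null-homotopic in $W_D$.
\item For every string link $J$ with vanishing Milnor invariants, including the trivial one, $I(L,J,\E)$ bounds slice disks with group $G$ in whose exterior the $\eta_i$ are null-homotopic. If $D$ is homotopy ribbon, then so are these disks.
\end{enumerate}
\end{theorem}

The groups of the links $I_N$ have a bounded number of generators. For homotopy ribbon disks the hypothesis on $G$ is therefore automatic, and the sufficient condition of \cite{CFT09} turns out to be necessary.

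\begin{corollary}\label{cor:ribbon}
For every $L$ and $\E$ there is a number $N_0$ such that the following are equivalent.
\begin{enumerate}
\item $L$ bounds homotopy ribbon disks in whose exterior all the $\eta_i$ are null-homotopic.
\item $I(L,J,\E)$ is homotopy ribbon for every string link $J$ with vanishing Milnor invariants.
\item $I_N$ is homotopy ribbon for some $N\geq N_0$.
\end{enumerate}
\end{corollary}

Both $C$ and $N_0$ can be computed from a diagram of $L$ and $\E$. Thus if a pattern turns one large knot $T(2,2N+1)$ into a ribbon knot, then it turns every knot into a topologically slice knot. For arbitrary slice disks we obtain the following characterization.

\begin{corollary}\label{cor:slice}
For every $L$ and $\E$ the following are equivalent.
\begin{enumerate}
\item $L$ bounds slice disks in whose exterior all the $\eta_i$ are null-homotopic.
\item The links $I(L,J,\E)$, for $J$ with vanishing Milnor invariants, bound slice disks that all have the same group.
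\item Infinitely many $I_N$ bound slice disks whose groups $G_N$ satisfy $\btwo(G_N)/N\to0$.
\end{enumerate}
\end{corollary}

\begin{remark}
We do not prove the converse for completely unrestricted slice disks. It remains conceivable that all the $I_N$ are slice although condition (1) of Corollary~\ref{cor:slice} fails. By Theorem~\ref{mainthm} the first $L^2$--Betti numbers of their groups would then grow at least linearly in $N$. By Corollary~\ref{cor:ribbon} all but finitely many of these links would be slice but not homotopy ribbon.
\end{remark}

Since Theorem~\ref{mainthm} produces actual relations in $G$, it can be used to control all homotopy ribbon disks of a link at once. The next statement is proved in Section~\ref{sec:unique}. We write $B(1,2)=\Z[\frac12]\rtimes\Z$ for the Baumslag--Solitar group.

\begin{proposition}\label{prop:unique}
Let $L$ bound homotopy ribbon disks with group $G_0$. There is a multi--disk whose curves $\eta_i$ normally generate the kernel of $\pi_1(S^3\sm L)\to G_0$. For any such multi--disk and all large $N$ the following hold.
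\begin{enumerate}
\item $I_N$ bounds homotopy ribbon disks with group $G_0$, and the group of any homotopy ribbon disks for $I_N$ is a quotient of $G_0$.
\item If $L$ is a knot and $G_0$ is $\Z$ or $B(1,2)$, then $I_N$ bounds exactly one homotopy ribbon disk, up to ambient isotopy relative to the boundary.
\end{enumerate}
\end{proposition}

Conway and Powell \cite{CP21} classified the homotopy ribbon disks whose group is \emph{assumed} to be $\Z$ or $B(1,2)$. The new point in (2) is that no other group occurs. It applies to the untwisted Whitehead doubles of $T(2,2N+1)$; see Section~\ref{sec:examples}.

Three ideas in the proof are borrowed. Bounding the signature of a cover by its Betti numbers, using surjectivity on fundamental groups, is the ribbon obstruction of Casson and Gordon \cite{CG86}. Playing a large companion against the Cheeger--Gromov bound is due to Cochran and Teichner \cite{CT07}. Enlarging the coefficient group in order to find bordisms comes from Chang and Weinberger \cite{CW03} and Cha \cite{Ch16}. The new ingredient is Lemma~\ref{lem:surgery}, which computes the $\rho$--invariants of a family of Dehn fillings, for \emph{every} homomorphism to \emph{every} group, up to a uniformly bounded error.

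\section{Proof of Theorem \ref{mainthm}}

\subsection{A signature bound for slice disks}

All manifolds are compact and oriented, and all groups are countable. For a closed $3$--manifold $M$ and a homomorphism $\psi\colon\pi_1(M)\to G$, let $\rho(M,\psi)$ be the von Neumann $\rho$--invariant. We use the following standard facts; see \cite[Section~5]{COT03}, \cite{CW03,Ch16} and, for $L^2$--Betti numbers, \cite{Lu02}.

\begin{enumerate}
\item[(R1)] If $M$ bounds a topological $4$--manifold $W$ over which $\psi$ extends, then
\[
\rho(M,\psi)=\sign^{(2)}_G(W)-\sign(W).
\]
For disconnected $M$ the left side is the sum over the components.
\item[(R2)] Composing $\psi$ with an injective homomorphism changes neither $\rho$ nor $\sign^{(2)}$. If $G$ is finite, then $\sign_G^{(2)}(W)$ is the signature of the $G$--cover divided by $|G|$.
\item[(R3)] The number $|\sign^{(2)}_G(W)|$ is at most the von Neumann dimension of the cokernel of $H_2(\partial W;\mathcal NG)\to H_2(W;\mathcal NG)$.
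\item[(R4)] For every $M$ there is a constant $C_M$ such that $|\rho(M,\psi)|\leq C_M$ for all $G$ and all $\psi$ \cite{ChG85}. One can take $C_M$ to be an explicit multiple of the number of tetrahedra in a triangulation of $M$ \cite{Ch16}.
\end{enumerate}

\begin{lemma}\label{lem:upper}
Let $D$ be slice disks for a link $L$, with group $G$, and let $\psi\colon\pi_1(M_L)\to G$ be induced by inclusion. Then
$|\rho(M_L,\psi)|\leq2\,\btwo(G)$.
\end{lemma}

\begin{proof}
The exterior $W=W_D$ has the homology of a wedge of $m$ circles. So $\sign(W)=0$ and $\chi(W)=1-m\leq0$. Let $b_i$ denote $L^2$--Betti numbers with coefficients in $\mathcal NG$, so that $b_1(W)=\btwo(G)$. The image of $\psi$ contains a meridian and is therefore infinite. Hence $b_0(M_L)=b_0(W)=0$. By duality $b_4(W)=0$ and
\[
b_3(W)=b_1(W,M_L)\leq b_1(W)+b_0(M_L)=b_1(W).
\]
Therefore $b_2(W)=\chi(W)+b_1(W)+b_3(W)\leq2\,\btwo(G)$. Now apply (R1) and (R3).
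\end{proof}

\subsection{Multi--infections and Dehn surgery}\label{sec:dehn}

Let $Y$ be a connected $3$--manifold whose boundary consists of $s$ tori. On the $j$-th torus fix a basis $(m_j,\ell_j)$, such that all the intersection numbers $m_j\cdot\ell_j$ have the same sign. For $\mathbf n=(n_1,\dots,n_s)\in\Z^s$ let $Y_{\mathbf n}$ be the Dehn filling that kills the curves $m_j+n_j\ell_j$. The core of the $j$-th filling solid torus is then homotopic to $\ell_j$. We use the convention $\infty^{-2}=0$.

\begin{lemma}\label{lem:surgery}
There is a constant $C_Y$ with the following property. Let $\mathbf n\in\Z^s$, let $\psi\colon\pi_1(Y_{\mathbf n})\to G$ be any homomorphism, and let $d_j\in\{1,2,\dots,\infty\}$ be the order of $\psi(\ell_j)$. Then
\[
\Bigl|\;|\rho(Y_{\mathbf n},\psi)|-\frac13\Bigl|\sum_{j=1}^s n_j\bigl(1-d_j^{-2}\bigr)\Bigr|\;\Bigr|\leq C_Y .
\]
\end{lemma}

We postpone the proof to Section~\ref{sec:torus}. To apply the lemma, we show that the manifolds $M_{I_N}$ are all fillings of one manifold $Y$.

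Let $U\subset S^3$ be the closure of the $2$--braid with one positive crossing. It is an unknot. Let $\gamma$ be the braid axis and let $\alpha$ be a small meridian of $U$, so that $\gamma\cup\alpha$ is an unlink. Surgery on $\gamma$ with coefficient $-1/N$ turns $U$ into $T(2,2N+1)$. Since $\gamma$ links $U$ twice, it turns the zero framing into the framing $4N$. Surgery on $\alpha$ with coefficient $1/(4N)$ preserves the knot type and brings the framing back to zero. Hence these two surgeries turn the solid torus $S^3\sm\nu U$ into the exterior of $T(2,2N+1)$, and they respect the meridian and the longitude on its boundary.

Infection by $T_N$ replaces a tubular neighborhood of each $\eta_i$ by a copy $X_i$ of this knot exterior, with $\eta_i$ as its meridian. Thus $M_{I_N}$ is obtained from $M_L$ by surgery on curves $\alpha_i,\gamma_i\subset\nu\eta_i$. Let $Y$ be the exterior of these $2r$ curves, and give its boundary tori the meridians and longitudes that $\alpha$ and $\gamma$ have in $S^3$. These data do not depend on $N$, and
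\begin{equation}\label{eq:filling}
M_{I_N}=Y_{\mathbf n},\qquad n_j=4N\ \text{ at each }\alpha_i,\qquad n_j=-N\ \text{ at each }\gamma_i.
\end{equation}
In $M_{I_N}$ the longitude of $\alpha_i$ is parallel to $\eta_i$, and the longitude of $\gamma_i$ lies in $X_i$.

\begin{proposition}\label{prop:lower}
Let $\psi\colon\pi_1(M_{I_N})\to G$ be any homomorphism such that $\psi(\eta_i)\neq1$ for some $i$. Then
$|\rho(M_{I_N},\psi)|\geq\frac23N-C_Y$.
\end{proposition}

\begin{proof}
Let $a_i$ be the order of $\psi(\eta_i)$ and let $c_i$ be the order of the image of the longitude of $\gamma_i$. By \eqref{eq:filling} the sum in Lemma~\ref{lem:surgery} equals
\[
N\sum_{i=1}^r\Bigl(4\bigl(1-a_i^{-2}\bigr)-\bigl(1-c_i^{-2}\bigr)\Bigr).
\]
If $a_i=1$, then $\psi$ is trivial on $\pi_1(X_i)$, because a knot group is normally generated by its meridian. So $c_i=1$ and the $i$-th term is zero. If $a_i\geq2$, the $i$-th term is at least $4\cdot\frac34-1=2$. The sum is therefore at least $2N$.
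\end{proof}

\subsection{Conclusion of the proof}

We need to move slice disks between the various infections of $L$ without changing their group. Let $X=M_L\sm\operatorname{int}\HH$. This is a submanifold of every $M_{I(L,J,\E)}$.

Call slice disks for $I(L,J,\E)$ \emph{adapted} if all the $\eta_i$ are null-homotopic in their exterior. A string link group is normally generated by its meridians, so $\pi_1(X(J))$ maps trivially to the group of adapted disks. Hence adapted disks are homotopy ribbon if and only if $\pi_1(X)$ maps onto their group. Two systems of adapted disks, possibly for different $J$, are \emph{equivalent} if their groups are isomorphic by an isomorphism that commutes with the maps from $\pi_1(X)$. If one of two equivalent systems is homotopy ribbon, then so is the other.

\begin{lemma}\label{lem:transfer}
Let $J$ be a string link with vanishing Milnor invariants, and let $I=I(L,J,\E)$.
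\begin{enumerate}
\item Any adapted disks for $L$ are equivalent to adapted disks for $I$.
\item Any adapted disks for $I$ are equivalent to adapted disks for $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is the theorem of \cite{CFT09} together with a computation of the fundamental group. Let $D$ be adapted disks for $L$, with group $G$. Choose immersed disks $\delta_i\subset W_D$ in general position with $\partial\delta_i=\eta_i$. Let $c$ be their total number of double points; we may assume $c>0$. Let $\hat J$ be the closure of $J$. The following is established in \cite[Section~2]{CFT09}, where $Q,Q_1,Q_3,Q'$ are called $N,M_1,M_3,N'$.

The manifold $Q=W_D\cup_{\HH}(M_{\hat J}\times[0,1])$, glued so that the $\eta_i$ are the meridians of $\hat J$, has boundary components $M_I$ and $M_{\hat J}$. Let $Q_1\subset Q$ be a regular neighborhood of the union of the boundary component $M_{\hat J}$ and the disks $\delta_i$, extended across the product. Let $\Sigma$ be the frontier of $Q_1$. Then $\Sigma$ bounds a $4$--manifold $Q_3$, homotopy equivalent to a wedge of $c$ circles, such that $\pi_1(\Sigma)\to\pi_1(Q_3)$ is onto and $H_1(\Sigma)\to H_1(Q_3)$ is an isomorphism. Finally
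\[
Q'=\overline{Q\sm Q_1}\cup_\Sigma Q_3
\]
is the exterior of slice disks for $I$.

The $\eta_i$ normally generate $\pi_1(M_{\hat J})$, and $\pi_1(\HH)\to G$ is trivial. So $\pi_1(Q)=G$. For the same reason, attaching $2$--cells to $M_{\hat J}$ along the $\eta_i$ gives a simply connected complex. The spine of $Q_1$ is this complex with $c$ pairs of points identified, so $\pi_1(Q_1)$ is free of rank $c$. Loops in $Q_1$ can be pushed off the spine, so $\pi_1(\Sigma)\to\pi_1(Q_1)$ is onto.

We now have two epimorphisms from $\pi_1(\Sigma)$ to free groups of rank $c$. Since $H_1(\Sigma)\cong\Z^c$, both are isomorphisms on $H_1$. By Stallings' theorem \cite{St65} both induce isomorphisms on all lower central quotients. Free groups are residually nilpotent, so each kernel is the intersection of the lower central series of $\pi_1(\Sigma)$. By van Kampen's theorem, $\pi_1(Q')$ and $\pi_1(Q)=G$ are therefore the same quotient of $\pi_1(\overline{Q\sm Q_1})$. Since $M_I\subset\overline{Q\sm Q_1}$, the new disks are adapted and equivalent to $D$.

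(2) Let $\bar J$ be the reflection of $J$, which is its inverse in the string link concordance group. Its Milnor invariants also vanish. Apply (1) to the link $I$, the string link $\bar J$, and a parallel copy of $\E$ at the top of the infected region. We obtain adapted disks $D'$ for $L'=I(L,J\bar J,\E)$ that are equivalent to the given ones.

The standard concordance from $J\bar J$ to the trivial string link has exterior $A\cong X(J)\times[0,1]$, and $\pi_1(X(J\bar J))\to\pi_1(A)$ is onto. Replacing $\HH\times[0,1]\subset S^3\times[0,1]$ by $A$ gives a concordance from $L'$ to $L$. Its union with $D'$ is a system of slice disks for $L$. Their exterior is homotopy equivalent to $W_{D'}\cup_{X(J\bar J)}A$. The group $\pi_1(X(J\bar J))$ maps trivially to $\pi_1(W_{D'})$ and onto $\pi_1(A)$. So attaching $A$ does not change the fundamental group, and $\pi_1(A)$ maps trivially to it. The disks for $L$ are thus adapted and equivalent to $D'$.
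\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Put $C=\frac32C_Y$, and let $\psi\colon\pi_1(M_{I_N})\to G$ be induced by inclusion. If $\psi(\eta_i)\neq1$ for some $i$, then Proposition~\ref{prop:lower} and Lemma~\ref{lem:upper} give
\[
\tfrac23N-C_Y\leq|\rho(M_{I_N},\psi)|\leq2\,\btwo(G).
\]
This says that $N\leq3\,\btwo(G)+C$, contrary to the hypothesis. So $D$ is adapted, which proves (1). For (2), apply the second part of Lemma~\ref{lem:transfer} with $T_N$ and then the first part with $J$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:ribbon} and \ref{cor:slice}]
In both corollaries, (1) implies (2) by Lemma~\ref{lem:transfer}, and (2) implies (3) on taking $J=T_N$. In Corollary~\ref{cor:slice}, (3) implies (1) by Theorem~\ref{mainthm}.

For Corollary~\ref{cor:ribbon}, suppose that $\pi_1(Y)$ has $g$ generators. By \eqref{eq:filling} it maps onto $\pi_1(M_{I_N})$, and hence onto the group $G$ of any homotopy ribbon disks for $I_N$. So $\btwo(G)\leq g$. If we choose $N_0>3g+C$, then (3) implies (1) by Theorem~\ref{mainthm}.
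\end{proof}

It remains to prove Lemma~\ref{lem:surgery}.

\subsection{Using torus bundles to prove Lemma \ref{lem:surgery}}\label{sec:torus}

In general $\psi$ does not extend over any other Dehn filling of $Y$, so we cannot compare the fillings with each other. Instead we close up $Y$ with copies of a punctured torus times a circle, and extend $\psi$ over them by enlarging $G$. The dependence on $\mathbf n$ is thereby moved into nilmanifolds, where it can be computed.

Let $\tau=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and let $\Nil_n$ be the torus bundle over the circle with monodromy $\tau^n$. It is also a circle bundle over the torus. Its Euler number is $\pm n$, with a sign that does not depend on $n$, and its circle fiber is the fixed vector $e_1\in\Z^2$ of $\tau$. For $d\in\{1,2,\dots,\infty\}$, with $\Z/\infty=\Z$, put
\[
\Gamma_d=(\Z/d)^2\rtimes\SL_2(\Z/d).
\]
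Let $\omega_d\colon\pi_1(\Nil_n)=\Z^2\rtimes_{\tau^n}\Z\to\Gamma_d$ be the natural homomorphism. Note that $\omega_d(e_1)$ has order $d$.

We use Meyer's signature formula \cite{Me73}; see also \cite{At87}. There is a class function $\phi$ on $\SL_2(\Z)$ such that a torus bundle over a compact oriented surface, with boundary monodromies $A_1,\dots,A_k$, has signature $\sum_j\phi(A_j)$. It satisfies
\begin{equation}\label{eq:meyer}
\phi(\tau^n)=\varepsilon\Bigl(\sgn(n)-\frac n3\Bigr),
\end{equation}
where $\varepsilon=\pm1$ depends only on orientation conventions.

\begin{lemma}\label{lem:nil}
For all $n$ and $d$,
\[
\Bigl|\rho(\Nil_n,\omega_d)-\varepsilon\,\frac n3\bigl(1-d^{-2}\bigr)\Bigr|\leq1.
\]
\end{lemma}

\begin{proof}
The abelianization of $\SL_2(\Z)$ is $\Z/12$. So there is a connected surface $S$ with twelve boundary circles, and a homomorphism $\pi_1(S)\to\SL_2(\Z)$ that sends each of them to a conjugate of $\tau^n$. Let $P\to S$ be the associated bundle with fiber $\R^2/\Z^2$. Its boundary consists of twelve copies of $\Nil_n$. The natural map $\pi_1(P)=\Z^2\rtimes\pi_1(S)\to\Gamma_d$ restricts on each copy to a conjugate of $\omega_d$. By (R1) and Meyer's formula,
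\begin{equation}\label{eq:nil}
\rho(\Nil_n,\omega_d)=\tfrac1{12}\sign^{(2)}_{\Gamma_d}(P)-\phi(\tau^n).
\end{equation}

Suppose first that $d=\infty$. The group of the torus fiber injects into $\Gamma_\infty$, so the fiber is $L^2$--acyclic. By a Mayer--Vietoris argument over the cells of $S$, so is $P$. Hence $\sign^{(2)}_{\Gamma_\infty}(P)=0$, and the claim follows from \eqref{eq:meyer} and \eqref{eq:nil}.

Now let $d$ be finite. Let $B$ be the image of $\pi_1(S)$ in $\SL_2(\Z/d)$, and let $o$ be the order of $\tau^n$ in $\SL_2(\Z/d)$. The image of $\pi_1(P)$ in $\Gamma_d$ has order $d^2|B|$. The corresponding cover of $P$ is a bundle with fiber $\R^2/d\Z^2$ over the $B$--cover of $S$. That surface has $12|B|/o$ boundary circles, each with monodromy conjugate to $\tau^{no}$. By (R2) and Meyer's formula,
\[
\tfrac1{12}\sign^{(2)}_{\Gamma_d}(P)=\frac{\phi(\tau^{no})}{o\,d^2}.
\]
Substituting into \eqref{eq:nil} gives
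\[
\rho(\Nil_n,\omega_d)=\varepsilon\,\frac n3\Bigl(1-\frac1{d^2}\Bigr)-\varepsilon\sgn(n)\Bigl(1-\frac1{o\,d^2}\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:surgery}]
Let $F$ be a once-punctured torus. Glue a copy $Z_j$ of $F\times S^1$ to the $j$-th boundary torus of $Y$, so that the $S^1$ factor is $\ell_j$, the curve $\partial F$ is $\pm m_j$, and the result is oriented. The closed manifold
\[
\widehat Y=Y\cup Z_1\cup\dots\cup Z_s
\]
does not depend on $\mathbf n$.

Let $V_j\subset Y_{\mathbf n}$ be the $j$-th filling solid torus. Its meridian is $m_j+n_j\ell_j$. So $R_j=Z_j\cup-V_j$ is a circle bundle over the torus with Euler number $\pm n_j$, and the core of $V_j$ is a fiber. All the bases $(m_j,\ell_j)$ are oriented alike. Hence there is one sign $\sigma=\pm1$ such that, for every $j$, we have an orientation preserving identification $R_j=\Nil_{\sigma n_j}$ taking $\ell_j$ to $\pm e_1$.

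Form a $4$--manifold $\Omega$ from $Y_{\mathbf n}\times[0,1]$ and the $R_j\times[0,1]$ by identifying the two copies of $V_j\times\{1\}$ for each $j$. Then
\[
\partial\Omega=\widehat Y\amalg-\partial_-\Omega,\qquad\text{where}\quad \partial_-\Omega=Y_{\mathbf n}\amalg R_1\amalg\dots\amalg R_s.
\]

The elements $\psi(\ell_j)\in G$ and $\omega_{d_j}(\ell_j)\in\Gamma_{d_j}$ both have order $d_j$. Let $G^+$ be the iterated amalgamated product of $G$ with $\Gamma_{d_1},\dots,\Gamma_{d_s}$ in which these two elements are identified for each $j$. The groups $G$ and $\Gamma_{d_j}$ all embed in $G^+$. Since $\pi_1(V_j)$ is generated by $\ell_j$, the maps $\psi$ and $\omega_{d_j}$ combine to a homomorphism $\psi^+\colon\pi_1(\Omega)\to G^+$.

Up to homotopy, $\Omega$ is obtained from $\partial_-\Omega$ by attaching $s$ annuli, that is, $s$ one-cells and $s$ two-cells. So with coefficients in $\Q$ or in $\mathcal NG^+$, the cokernel of $H_2(\partial_-\Omega)\to H_2(\Omega)$ has dimension at most $s$. By (R3), both signatures of $\Omega$ are at most $s$ in absolute value. Now (R1) and (R2) give
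\[
\Bigl|\rho(\widehat Y,\psi^+)-\rho(Y_{\mathbf n},\psi)-\sum_{j=1}^s\rho(\Nil_{\sigma n_j},\omega_{d_j})\Bigr|\leq2s.
\]
By (R4) the first term is at most $C_{\widehat Y}$ in absolute value, whatever the group $G^+$ is. Together with Lemma~\ref{lem:nil} this yields
\[
\Bigl|\rho(Y_{\mathbf n},\psi)+\frac{\varepsilon\sigma}3\sum_{j=1}^sn_j\bigl(1-d_j^{-2}\bigr)\Bigr|\leq C_{\widehat Y}+3s.
\]
So we may take $C_Y=C_{\widehat Y}+3s$.
\end{proof}

This completes the proof of Theorem~\ref{mainthm}. A triangulation of $\widehat Y$ and a presentation of $\pi_1(Y)$ can be read off from a diagram of $L$ and $\E$. By (R4), the constants $C$ and $N_0$ are therefore computable.

\section{Proof of Proposition \ref{prop:unique}}\label{sec:unique}

The group $G_0$ is finitely presented. So the kernel of $\pi_1(S^3\sm L)\to G_0$ is the normal closure of finitely many elements. Represent them by disjoint curves $\eta_1,\dots,\eta_r$. Crossing changes among these curves can be made in the complement of $L$, so we may assume that they form an unlink in $S^3$. Choose disjoint spanning disks transverse to $L$, enlarge them slightly, and join them by bands that miss $L$. This gives the required multi--disk.

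Fix any such multi--disk and let $N\geq N_0$. The given disks for $L$ are adapted. By Lemma~\ref{lem:transfer}, $I_N$ bounds homotopy ribbon disks with group $G_0$. Killing the $\eta_i$ kills both $\pi_1(\HH)$ and $\pi_1(X(T_N))$. So van Kampen's theorem gives
\[
\pi_1(S^3\sm I_N)/\langle\!\langle\eta_1,\dots,\eta_r\rangle\!\rangle\cong\pi_1(S^3\sm L)/\langle\!\langle\eta_1,\dots,\eta_r\rangle\!\rangle=G_0.
\]
Let $q\colon\pi_1(S^3\sm I_N)\to G_0$ be the quotient map. Let $D$ be any homotopy ribbon disks for $I_N$, with group $G$. By Theorem~\ref{mainthm} they are adapted. Hence the epimorphism $\pi_1(S^3\sm I_N)\to G$ is $q$ followed by an epimorphism $f\colon G_0\to G$. This proves (1).

For (2) we first show that $f$ is an isomorphism. Both groups have first homology $\Z$, so the kernel of $f$ lies in the commutator subgroup of $G_0$. If $G_0=\Z$ there is nothing more to prove.

Suppose that $G_0=B(1,2)$. Then the kernel of $f$ is an ideal of $\Z[\frac12]$. If it were nonzero, the commutator subgroup of $G$ would be finite, and so $H_1(W_D;\Q[t^{\pm1}])$ would be zero. On the other hand, the kernel of
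\[
H_1(M_{I_N};\Q[t^{\pm1}])\to H_1(W_D;\Q[t^{\pm1}])
\]
is a Lagrangian of the nonsingular Blanchfield form \cite[Theorem~4.4]{COT03}. The module on the left would thus be zero. This is impossible, because $q$ maps it onto $\Z[\frac12]\otimes\Q$. So $f$ is an isomorphism.

It follows that all homotopy ribbon disks for $I_N$ have group $G_0$, and that they all determine the same kernel in $\pi_1(S^3\sm I_N)$. In particular they determine the same Lagrangian in the Alexander module. Conway and Powell \cite{CP21} proved that two homotopy ribbon disks for a knot are ambiently isotopic relative to the boundary if both have group $\Z$, or if both have group $B(1,2)$ and they determine the same Lagrangian. This proves (2).
\qed

\section{Examples}\label{sec:examples}

\subsection{Whitehead doubles}

Let $L\cup\eta$ be the Whitehead link, with either clasp. Then $I_N$ is the untwisted Whitehead double $K_N$ of $T(2,2N+1)$. The curve $\eta$ is null-homotopic in the complement of the unknot $L$, so Proposition~\ref{prop:unique} applies with $G_0=\Z$. For large $N$, Freedman's disk is therefore the only homotopy ribbon disk for $K_N$. The commutator subgroup of $\pi_1(S^3\sm K_N)$ is perfect, so every solvable quotient of this group is cyclic. No invariant defined over solvable groups could have shown that the group of the companion dies in the disk exterior.

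It matters in Theorem~\ref{mainthm} that all the torus knots have the same handedness. The knot $K_N\#-K_N$ is an infection of the unknot along two null-homotopic curves, by $T(2,2N+1)$ and by its mirror image. Its standard ribbon disk has group $\pi_1(S^3\sm K_N)$, and both curves have infinite order in this group, for every $N\geq 1$. Here the two contributions to the sum in Lemma~\ref{lem:surgery} cancel.

In the same way, Proposition~\ref{prop:unique} applies to a ribbon disk for the knot $6_1$ with group $B(1,2)$. It gives knots with Alexander polynomial $(2t-1)(t-2)$ that bound exactly one homotopy ribbon disk.

\subsection{Twist families}

Lemma~\ref{lem:surgery} also applies to a single surgery curve. Let $\gamma$ be an unknotted circle that has linking number zero with each component of $L$. Let $L_n$ be the result of $n$ full twists along $\gamma$. Then $M_{L_n}$ is obtained from $M_L$ by $-1/n$ surgery on $\gamma$.

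Suppose that $L_n$ bounds homotopy ribbon disks with group $G$. By Lemma~\ref{lem:upper}, the corresponding $\rho$--invariant is bounded independently of $n$. If the longitude of $\gamma$ is nontrivial in $G$, then Lemma~\ref{lem:surgery} shows that its absolute value is at least $|n|/4$ minus a constant. So for large $|n|$ the longitude of $\gamma$ dies in $G$. The meridian of $\gamma$ is a power of the longitude in $\pi_1(M_{L_n})$, so it dies as well. Hence $G$ is a quotient of the fixed group $\pi_1(M_L)/\langle\!\langle\gamma\rangle\!\rangle$.

For the twist knots this fixed group is $\Z$, and a knot with a disk of group $\Z$ has Alexander polynomial one. We recover the fact, due to Casson and Gordon \cite{CG86}, that only finitely many twist knots are homotopy ribbon.

\end{document}
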